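# The geometric Weil representation from one averaging identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Lafforgue and Lysenko on the geometric Weil representation over a local field, including the finite-dimensional theorem on which it rests. One identity between averaging idempotents gives both the convolution property of the intertwining kernel and its compatibility with symplectic reduction. Normalizing all isomorphisms on the diagonal removes the need for Maslov index identities and for the theta sheaf.

## 1. Statements

Let $k$ be a finite or algebraically closed field of characteristic $p>2$, and let $\ell\ne p$. Write $D(Y)$ for the bounded constructible derived category of $\overline{\mathbb Q}_\ell$-sheaves, and $P(Y)$ for the perverse sheaves. *Exact* means exact for the perverse t-structure. Fix a nontrivial Artin–Schreier sheaf $\mathcal L_\psi$ and a half Tate twist, and put $\langle i\rangle=[i](i/2)$. For algebraically closed $k$, weights refer to a model over a finite field.

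We first recall the objects of [LL].

### Finite dimension

Let $(M,\omega)$ be a symplectic space of dimension $2d$, and let $J$ be a line. The Lagrangian Grassmannian $X$ has dimension $n=d(d+1)/2$. The $\mu_2$-gerbe $\tilde X\to X$ classifies
$$L^\circ=(L,\ \mathcal B_L,\ \mathcal B_L^2\simeq J\otimes\det L).$$

The Heisenberg group is $H=M\times\mathbb A^1$, with product
$$(m,a)(m',a')=(m+m',\,a+a'+\tfrac12\omega(m,m')).$$
Put $K\star K'=\mathrm{mult}_!(K\boxtimes K')\langle d+1-2n\rangle$.

Let $\chi_L$ be the pullback of $\mathcal L_\psi$ to $\bar L=L\times\mathbb A^1$. The category $\mathcal H_L$ consists of the left $(\bar L,\chi_L)$-equivariant perverse sheaves on $H$. The category $D\mathcal H_L$ consists of the complexes with perverse cohomology in $\mathcal H_L$.

In the next statement the Lagrangians are variables. For example, (v) is an isomorphism on $\tilde X^3\times H$.

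**Theorem 1** ([LL, Theorem 1]). *There is an irreducible perverse sheaf $F$ on $\tilde X^2\times H$, pure of weight zero, such that:*

- *(i) $F_{L^\circ,L^\circ}$ is canonically $\chi_L\langle d+1+2n\rangle$, extended by zero;*
- *(ii) $F_{N^\circ,L^\circ}$ is left $(\bar N,\chi_N)$-equivariant and right $(\bar L,\chi_L)$-equivariant;*
- *(iii) $F$ is $\mathrm{Sp}(M)$-equivariant;*
- *(iv) $F$ is genuine in both variables, that is, $-1$ in either copy of $\mu_2$ acts by $-1$;*
- *(v) $F_{Q^\circ,N^\circ}\star F_{N^\circ,L^\circ}\simeq F_{Q^\circ,L^\circ}$ canonically.*

For $k$-points of $\tilde X$, this kernel defines functors $\mathcal F_{N^\circ,L^\circ}:D\mathcal H_L\to D\mathcal H_N$ and $\mathcal F_{L^\circ}:D\mathcal H_L\to D(\tilde X)$ by
$$\mathcal F_{N^\circ,L^\circ}K=F_{N^\circ,L^\circ}\star K,\qquad
\mathcal F_{L^\circ}K=(F_{\bullet,L^\circ}\star K)|_{\tilde X\times\{(0,0)\}}\langle n-2d-1\rangle. \tag{1}$$

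### Reduction

Let $V\subset M$ be isotropic of dimension $v$. Put $M_0=V^\perp/V$ and $J_0=J\otimes\det(M/V^\perp)$. An index $0$ marks objects attached to these data.

Let $X_V=\{L:L\cap V=0\}$. For $L\in X_V$, the space $L'=L\cap V^\perp$ maps isomorphically onto a Lagrangian $L_0\subset M_0$, and $L/L'=M/V^\perp$. Hence $(L,\mathcal B_L)\mapsto(L_0,\mathcal B_L)$ defines a smooth map
$$\pi:\tilde X_V\to\tilde X_0 .$$
With the usual graded conventions for determinants, these maps are transitive in $V$.

The functor $T:D\mathcal H_{L_0}\to D\mathcal H_L$ sends $K$ to the equivariant complex whose restriction to $V^\perp\times\mathbb A^1$ is the pullback of $K\langle2v\rangle$. We check in §6 that it is well defined.

### The local field

Let $\Lambda$ be a free $k[[t]]$-module of finite rank with a symplectic form valued in $k[[t]]\,dt$. Put $G=\mathrm{Sp}(\Lambda)$ and $E=\Lambda[t^{-1}]$, and equip $E$ with the residue of the form. By a *lattice* we mean a $k[[t]]$-lattice $R\subset E$ with $R\subset R^\perp$.

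Each lattice gives finite-dimensional data: the space $M_R=R^\perp/R$ and the relative determinant $J_R=\det(\Lambda:R)$. Let $\tilde X(R)$ be their gerbe. For $R'\subset R$, the data for $R$ are the reduction of those for $R'$ by $V=R/R'$. Write $\tilde X(R',R)$ for the open substack $\tilde X(R')_{R/R'}$.

A *discrete Lagrangian* is a $k$-subspace $L=L^\perp\subset E$ with $L\cap R=0$ for some lattice $R$. It then gives a Lagrangian $L_R=L\cap R^\perp$ in $M_R$. The gerbe of discrete Lagrangians is
$$\tilde{\mathscr L}=\bigcup_R\ \varprojlim_{R'\subset R}\tilde X(R',R).$$
Its sheaves, and the models of the Weil representation, are defined by the 2-limits
$$D(\tilde{\mathscr L})=\varprojlim_R\ \varinjlim_{R'\subset R}D(\tilde X(R',R)),\qquad
D\mathcal H_L=\varinjlim_{R\cap L=0}D\mathcal H_{L_R}. \tag{2}$$
The inductive limits use $\pi^*\langle\operatorname{rel.dim}\pi\rangle$ and $T$, respectively. The projective limit uses restriction to open substacks. The categories $P(\tilde{\mathscr L})$ and $\mathcal H_L$ are defined in the same way.

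A $k$-point of the metaplectic group is a triple
$$\tilde g=(g,\ \mathcal B,\ \mathcal B^2\simeq\det(\Lambda:g\Lambda)),\qquad g\in G(k((t))).$$
It acts by $(L,\mathcal B_L)\mapsto(gL,\mathcal B\otimes\mathcal B_L)$. This gives compatible isomorphisms $\tilde X(R)\simeq\tilde X(gR)$, and so an action on $P(\tilde{\mathscr L})$.

**Theorem 2** (the main theorem, [LL, Theorem 2 and §6.2]). *For $k$-points of $\tilde{\mathscr L}$, the functors (1) for the spaces $M_R$ assemble into canonical exact functors*
$$\mathcal F_{N^\circ,L^\circ}:D\mathcal H_L\to D\mathcal H_N,\qquad \mathcal F_{L^\circ}:D\mathcal H_L\to D(\tilde{\mathscr L}).$$
*There are canonical isomorphisms*
$$\mathcal F_{L^\circ,L^\circ}\simeq\mathrm{id},\qquad
\mathcal F_{Q^\circ,N^\circ}\mathcal F_{N^\circ,L^\circ}\simeq\mathcal F_{Q^\circ,L^\circ},\qquad
\mathcal F_{N^\circ}\mathcal F_{N^\circ,L^\circ}\simeq\mathcal F_{L^\circ}. \tag{3}$$
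*The essential image $W\subset P(\tilde{\mathscr L})$ of $\mathcal H_L$ under $\mathcal F_{L^\circ}$, taken as a full subcategory, is independent of $L^\circ$ and is preserved by the metaplectic group.*

### Previous work and what is new

The geometric approach over a finite field goes back to Deligne. Theorems 1 and 2 are due to Lafforgue and Lysenko. Gurevich and Hadani [GH] proved a counterpart of Theorem 1 for oriented Lagrangians. Genestier and Lysenko [GL] adapted the finite-dimensional strategy of [LL] to characteristic two. I know of no proof of Theorem 2 other than that of [LL].

That proof has four main steps:

1. It constructs $F$ using a descent theorem for the theta sheaf [Ly, Proposition 5].
2. It proves (v) for pairwise transverse triples, using permutation identities for the Maslov index and a sign computation on gerbes.
3. It extends (v) to all triples by an argument with five Lagrangians.
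4. It proves compatibility with reduction by a separate integral computation and a further descent.

What is new here is the proof, which makes two changes.

- **One transversal serves all the Lagrangians in a formula.** Convolution and reduction then both follow at once from the identity (5) below, including at non-transverse points.
- **Every isomorphism is normalized on the diagonal.** No constants have to be compared, and the coherence needed for the limits (2) follows from Schur's lemma.

The theta sheaf, the Maslov identities, the sign computation, the five-Lagrangian argument and the descents all disappear. What remains of the theory of Gauss sums is one evaluation in one variable. We also prove the exactness of $\mathcal F_{L^\circ}$, which is asserted without proof in [LL, §3.6].

Several ingredients are borrowed. Defining the kernel by intermediate extension is from [LL] and [GH]. Its expression through an auxiliary Lagrangian, and the choice of that Lagrangian to contain $V$, occur in [LL, §§3.3, 4.3]. The squaring map in §5 is from [Ly, §4.1]. The language of idempotents follows [BD]. No result of these papers is assumed. We do not treat the global application in [LL, §7].

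## 2. Standard tools

We write sheaves in function notation. Substitution means pullback, a product of values means tensor product, and $\int$ means direct image with compact support. We write $\psi(f)$ for $f^*\mathcal L_\psi$, and $1_Z$ for the constant sheaf on $Z$ extended by zero. Changes of variables and of the order of integration are the base change and projection isomorphisms. All formulas hold in families.

We use the following facts. For perverse sheaves on stacks see [LO].

**(A)** For a torsor $f$ under a vector bundle of rank $r$, the functor $f^*\langle r\rangle$ is exact, fully faithful and preserves irreducibility. Also $f_!f^*=\langle-2r\rangle$. Finite direct images are exact [BBD, §§4.1–4.2].

**(B)** Intermediate extension preserves irreducibility and purity, and commutes with smooth pullback. If an irreducible perverse sheaf is nonzero on an open set, its restriction is irreducible, and it is the intermediate extension of that restriction [BBD, §§4.2–4.3, 5.3].

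**(C)** For a vector bundle $A$ of rank $r$, one has $\int_{a\in A}\psi(\xi(a))=1_{\xi=0}\langle-2r\rangle$ on $A^*$. The Fourier transform
$$\mathrm{Four}(K)(\xi)=\int_{a\in A}K(a)\,\psi(\xi(a))\langle r\rangle$$
is an exact equivalence [La, §§1.2–1.3].

**(D)** Let $\kappa$ be the quadratic Kummer sheaf. Then $\gamma=\int_{z\in\mathbb G_m}\kappa(z)\psi(z/2)\langle1\rangle$ is a line in degree zero, of weight zero [De, §4].

Let $Y$ be a smooth geometrically connected stack. Call $P\in D(Y\times M)$ *simple* if it is a shift of a geometrically irreducible perverse sheaf whose support dominates $Y$.

**Lemma 3 (rigidity).**

- *(a) Simplicity is Zariski local on $Y$.*
- *(b) Simple complexes that are isomorphic over a nonempty open part of $Y$ are isomorphic.*
- *(c) Let $P\simeq P'$ be simple, and let $\Delta:Z\to Y$ be a map with $\Delta^*P$ simple. Then every isomorphism $\Delta^*P\simeq\Delta^*P'$ comes from a unique isomorphism $P\simeq P'$.*

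*Proof.* Simplicity passes to open parts by (B). Conversely, suppose $P$ is locally simple. Any two nonempty open parts of $Y$ meet, and $P$ is nonzero over their intersection. So the local shifts agree, and a perverse subobject is either everywhere zero or everywhere the whole object. This proves (a). Part (b) follows from (B). In (c), both sets of isomorphisms are torsors under $\overline{\mathbb Q}_\ell^{\times}$, by Schur's lemma. ∎

For a Lagrangian $S$ defined over $k$, we call $\tilde X_S$ a *cell*. Note that if $V\subset S$ and $L\in X_V$, then $L\cap S=0$ if and only if $L_0\cap(S/V)=0$.

**Lemma 4.** *For $j\le3$, the open substacks $\tilde X_S^j$ cover $\tilde X^j$. Those with $S\supset V$ cover $\tilde X_V^j$.*

*Proof.* Take three Lagrangians in $M\otimes\bar k$, with $M\neq0$. Since $|k|\ge3$, the space $M$ is not a union of three proper subspaces. So some $x\in M$ lies in none of the three Lagrangians. By induction, their reductions in $x^\perp/kx$ have a common transversal over $k$. Its preimage is the required $S$. For the second assertion, apply the first to $M_0$. ∎

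## 3. Averaging

We drop the centre of $H$. For complexes on $Y\times M$, define
$$(K*K')(m)=\int_{x+y=m}K(x)K'(y)\,\psi(\tfrac12\omega(y,x)).$$
This product is associative. The functor $K\mapsto K^H=K\boxtimes\mathcal L_\psi\langle1\rangle$ is exact and fully faithful. Integration over the centre gives
$$K^H\star K'^H=(K*K')^H\langle d-2n\rangle. \tag{4}$$

Let $A\subset Y\times M$ be an isotropic subbundle of rank $r$. Let $D_A$ be the full subcategory of *left $A$-equivariant* complexes, meaning those with
$$K(a+m)\simeq\psi(\tfrac12\omega(m,a))\,K(m)\qquad(a\in A,\ m\in M).$$
By (A), this isomorphism is unique if we require it to be the identity at $a=0$. Right equivariance is defined with the opposite sign.

Put $e_A=1_A\langle2r\rangle$. We omit $*$ between such complexes. Conditions on sums and intersections of subbundles are meant fibrewise.

**Lemma 5.**

- *(a) If $C$ is a subbundle with $A+C=M$, restriction $D_A\to D(C)$ is fully faithful. If $A\oplus C=M$, then $K\mapsto K|_C\langle-r\rangle$ is an exact equivalence, under which irreducible perverse sheaves correspond.*
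- *(b) For all $K$ we have $e_A*K\in D_A$. For $K\in D_A$ we have $e_A*K=K$ canonically, compatibly with right convolution. The same holds with the sides exchanged.*
- *(c) If $A,A'$ are isotropic and $A\cap A'=0$, then $e_Ae_{A'}$ is a shifted rank one local system on $A\oplus A'$. It equals $e_{A\oplus A'}$ if $A\perp A'$.*
- *(d) For transverse Lagrangians $N,S$, the functor $K\mapsto e_N*K\langle-d\rangle$ is an exact equivalence $D_S\to D_N$ and preserves irreducibility.*
- *(e) If $L$ is Lagrangian, $V$ is isotropic of rank $v$, and $L\cap V=0$, then*
$$\boxed{\,e_V\,e_L\,e_V\simeq e_V\,e_{L\cap V^\perp}\langle2v\rangle.\,} \tag{5}$$
*In particular, $e_Se_Le_S\simeq e_S\langle2d\rangle$ for transverse Lagrangians $S,L$.*

*Proof.* (a) The pullback of $K\in D_A$ along addition $A\times_YC\to Y\times M$ is $\psi(\frac12\omega(c,a))K(c)$. Apply (A) to addition and to the projection onto $C$. If $A\oplus C=M$, the same formula extends any complex on $C$ to an equivariant one.

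(b) By definition,
$$(e_A*K)(m)=\int_{a\in A}K(m-a)\,\psi(\tfrac12\omega(m,a))\langle2r\rangle. \tag{6}$$
Translating $a$ shows that this is equivariant. If $K\in D_A$, the integrand is $K(m)\langle2r\rangle$, so the integral is $K(m)$. Compatibility with right convolution is a change in the order of integration.

(c) The local system is $\psi(\frac12\omega(a',a))$ at the point $a+a'$.

(d) For $K\in D_S$ and $s\in S$, formula (6) becomes
$$(e_N*K)(s)=\int_{x\in N}K(x)\,\psi(\omega(x,s))\langle2d\rangle.$$
Under the equivalences in (a), our functor is therefore the Fourier transform.

(e) The value of the left side at $m$ is
$$\int_{a+l+a'=m}\psi(\tfrac12\omega(l,a-a'))\langle4v+2d\rangle,\qquad a,a'\in V,\ l\in L.$$
Put $b=a+a'$. The phase becomes $\frac12\omega(l,b)+\omega(a',l)$. By (C), integration over $a'$ imposes $l\in V^\perp$ and contributes $\langle-2v\rangle$. What remains is the right side. ∎

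For a complement $C$ to a Lagrangian $L$, multiplication identifies $\bar L\times C$ with $H$. The complexes $\chi_L\boxtimes K$ form a full triangulated subcategory by (A), and its perverse objects are those of $\mathcal H_L$. So this subcategory is $D\mathcal H_L$. Thus $K\mapsto K^H$ identifies $D_L$ with $D\mathcal H_L$, and we use this identification from now on.

## 4. The kernel: proof of Theorem 1

A line bundle $\mathcal C$ with trivialized square determines the $\mu_2$-torsor $\{c:c^2=1\}$. Let $\operatorname{sgn}(\mathcal C)$ be the associated rank one local system. It is multiplicative in $\mathcal C$.

Over $\tilde X_S^2$, the isomorphisms $N\simeq M/S\simeq L$ trivialize the square of $\mathcal B_N\otimes\mathcal B_L^{-1}$. Omitting the circles from subscripts, put
$$w^S_{N,L}=\operatorname{sgn}(\mathcal B_N\otimes\mathcal B_L^{-1}),\qquad
\Phi^S_{N,L}=w^S_{N,L}\otimes e_Ne_Se_L\langle-2d\rangle. \tag{7}$$
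Then $w^S_{L,L}$ is trivial and $w^S_{Q,N}\otimes w^S_{N,L}=w^S_{Q,L}$. The complex $e_Se_L$ is simple by Lemma 5(c), so $\Phi^S$ is simple by Lemma 5(d).

**Proposition 6.** *There is a simple complex $\Phi$ on $\tilde X^2\times M$ that is isomorphic to $\Phi^S$ over every $\tilde X_S^2$. It is left $N$-equivariant, right $L$-equivariant, $\mathrm{Sp}(M)$-equivariant and genuine in both variables. The complex $\Phi\langle2n-d\rangle$ is perverse and pure of weight zero.*

*Proof.* Over the open locus $N\cap L=0$, the pairing $\omega:L\times N\to\mathbb A^1$ trivializes $\det N\otimes\det L$. This line bundle is the square of $\mathcal B_N\otimes\mathcal B_L^{-1}\otimes\det L$. For $x\in N$ and $l\in L$, put
$$\Psi(x+l)=\gamma^{\otimes d}\otimes\operatorname{sgn}(\mathcal B_N\otimes\mathcal B_L^{-1}\otimes\det L)\otimes\psi(\tfrac12\omega(l,x))\langle3d\rangle.$$
This shifted rank one local system has all the listed equivariance, genuineness, perversity and purity properties. By (B), so does its shifted intermediate extension $\Phi$, and $\Phi$ is simple.

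By Lemma 3(b), it remains to identify $\Phi^S$ with $\Psi$ over some nonempty open part of the base. Both are equivariant on the two sides, and $M=N\oplus L$. So it suffices to compare their restrictions to $m=0$.

For $y\in M/S$, let $y_N\in N$ and $y_L\in L$ be its lifts. The solutions of $x+s+l=0$ in $N\times S\times L$ are the triples $(y_N,\,y_L-y_N,\,-y_L)$. Hence
$$\Phi^S(0)=w^S\otimes\int_{y\in M/S}\psi(\tfrac12\beta(y,y))\langle4d\rangle,\qquad\beta(y,y')=\omega(y_L,y'_N).$$
The form $\beta$ is symmetric because $S$ is isotropic, and nondegenerate because $N\cap L=0$. After shrinking the base, diagonalize it, with invertible entries $c_1,\dots,c_d$.

The direct image of the constant sheaf under $y\mapsto y^2$ is $1\oplus\kappa$, with $\kappa$ extended by zero. So for invertible $c$, fact (C) and the substitution $z\mapsto z/c$ give
$$\int_{y\in\mathbb A^1}\psi(cy^2/2)=\int_{z\in\mathbb G_m}\kappa(z)\psi(cz/2)=\kappa(c)\otimes\gamma\langle-1\rangle.$$
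Finally, $\kappa(c_1\cdots c_d)=\operatorname{sgn}(\det L)$, where $\det\beta$ trivializes $(\det L)^2$ through $L\simeq M/S$. The product of this trivialization with the one defining $w^S$ is the one defining $\Psi$. Thus $\Phi^S(0)\simeq\Psi(0)$. ∎

**Normalization.** On each cell, (5) gives
$$\Phi_{L,L}\simeq e_Le_Se_L\langle-2d\rangle\simeq e_L.$$
The complex $e_L$ is simple over $\tilde X$. By Lemma 3(a,b), there is therefore an isomorphism $u:\Phi_{L,L}\simeq e_L$ over all of $\tilde X$. By Lemma 3(b,c), *the local formulas (7) determine the pair $(\Phi,u)$ up to unique isomorphism.* In this sense the pair is canonical.

Using $u$ and Lemma 5(b), we identify $\Phi_{L,L}*K$ with $K$ for $K\in D_L$.

**Convolution.** Over $\tilde X_S^3$, identity (5) gives
$$\Phi_{Q,N}*\Phi_{N,L}\simeq w^S_{Q,L}\otimes e_Q(e_Se_Ne_S)e_L\langle-4d\rangle\simeq w^S_{Q,L}\otimes e_Qe_Se_L\langle-2d\rangle\simeq\Phi_{Q,L}.$$
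These complexes are simple by Lemma 5(c,d), and the $\tilde X_S^3$ cover $\tilde X^3$. So Lemma 3 gives a unique isomorphism
$$\mu:\Phi_{Q,N}*\Phi_{N,L}\simeq\Phi_{Q,L}$$
over $\tilde X^3$ that restricts on the diagonal to $e_Le_L=e_L$.

Put $F=\Phi^H\langle2n-d\rangle$. Property (i) is $u$. Property (v) follows from $\mu$ and (4). The remaining properties are in Proposition 6. This proves Theorem 1. ∎

*Remark.* The explicit formula in [LL, §3.3] shows that the kernel constructed there also restricts to (7), with the same shift. By Lemma 3(b), it is our $F$. So the functors below are those of [LL]. This comparison is not used in the proof.

## 5. Exactness

By (4), the functors (1) are
$$\mathcal F_{N^\circ,L^\circ}K=\Phi_{N,L}*K,\qquad(\mathcal F_{L^\circ}K)(N^\circ)=(\Phi_{N,L}*K)(0)\langle n-2d\rangle. \tag{8}$$
Thus $u$ and $\mu$ give the isomorphisms (3) in finite dimension.

**Proposition 7.** *Both functors in (8) are exact.*

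*Proof.* Let $K\in D_L$ be perverse. The cells containing $L^\circ$ cover $\tilde X$ by Lemma 4, so fix one such cell $\tilde X_S$. By Lemma 5(d), $K'=e_S*K\langle-d\rangle$ is perverse. On the cell,
$$\Phi_{N,L}*K\simeq w^S_{N,L}\otimes (e_N*K')\langle-d\rangle.$$
For fixed $N^\circ$ this is perverse, again by Lemma 5(d).

Now let $N$ vary, and write it as the graph of a map $b:L\to S$. The formula $q(l)=\frac12\omega(l,bl)$ identifies $X_S$ with the $n$-dimensional space $\mathcal Q$ of quadratic forms on $L$. Since $K'(bl+l)=\psi(q(l))K'(l)$, we get
$$\mathcal F_{L^\circ}K|_{\tilde X_S}\simeq w^S\otimes\int_{l\in L}K'(l)\,\psi(q(l))\langle n-d\rangle
= w^S\otimes\mathrm{Four}\bigl(\sigma_!(K'|_L\langle-d\rangle)\bigr).$$
Here $\sigma:L\to\mathcal Q^*$ sends $l$ to evaluation at $l$. This map is finite, because the squares of the coordinates of $l$ are among its components. The result is perverse by Lemma 5(a), (A) and (C). ∎

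## 6. Reduction

Let $V$, $M_0$ and $L'=L\cap V^\perp$ be as in §1. For a complex $K$ on $M_0$, let $\iota K$ be the pullback of $K\langle2v\rangle$ to $V^\perp$, extended by zero to $M$. Then
$$\iota K*\iota K'=\iota(K*K'),\qquad \iota e_{A/V}=e_A\quad(A\supset V\text{ isotropic}).$$
The first formula is integration along $V$, and the second is immediate. In particular, $\iota e_{L_0}=e_{L'}e_V=e_Ve_{L'}$.

Let $K\in D_{L_0}$. By definition, $TK$ is the object of $D_L$ that agrees with $\iota K$ on $V^\perp$. It is unique by Lemma 5(a), since $L+V^\perp=M$. It exists because
$$TK\simeq e_L*\iota K\langle-2v\rangle. \tag{9}$$
Indeed, for $m\in V^\perp$, the integral (6) for $e_L*\iota K$ runs over $L'$. This space has dimension $d-v$, and the integrand is constant on it.

Restricting to a complement $C$ of $L$ with $V\subset C\subset V^\perp$ shows that $T$ is exact. Restricting to $V^\perp$ shows that $T$ is fully faithful, is transitive in $V$, and commutes with right convolution:
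$$T(K*K')=TK*\iota K'.$$
These identifications are compatible with one another, since on $V^\perp$ they are those for $\iota$.

Write $\Phi^0$ for the kernel of $M_0$, pulled back by $\pi\times\pi$.

**Proposition 8.** *Over $\tilde X_V^2$, and after any base change, there is a canonical isomorphism*
$$\rho:\Phi_{N,L}*TK\simeq T(\Phi^0_{N,L}*K),$$
*natural in $K\in D_{L_0}$, with the following properties.*

- *(a) The two isomorphisms $\Phi_{Q,N}*\Phi_{N,L}*TK\simeq T(\Phi^0_{Q,L}*K)$, given by "$\mu$, then $\rho$" and by "$\rho$ twice, then $\mu$", agree.*
- *(b) For $V_1\subset V$, the isomorphism $\rho$ for $V$ is the composite of those for $V_1$ and $V/V_1$.*

*Proof.* First take $K=e_{L_0}$. By (9), $Te_{L_0}\simeq e_Le_V\langle-2v\rangle$, which is simple by Lemma 5(c).

Work over $\tilde X_S^2$ with $S\supset V$. The isomorphism $N\simeq M/S\simeq L$ carries $N'$ to $L'$ and induces the identity on $M/V^\perp$. Hence $w^{S/V}$ pulls back to $w^S$. Using $e_Se_V=e_Ve_S=e_S$, together with (5) and (9), we find
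$$\begin{aligned}
\Phi_{N,L}*Te_{L_0}&\simeq w^S\otimes e_Ne_S(e_Ve_Le_V)\langle-2d-2v\rangle&&\simeq w^S\otimes e_Ne_Se_{L'}\langle-2d\rangle,\\
T\Phi^0_{N,L}&\simeq w^S\otimes e_N(e_{N'}e_V)e_S(e_Ve_{L'})\langle-2d\rangle&&\simeq w^S\otimes e_Ne_Se_{L'}\langle-2d\rangle.
\end{aligned}$$
The common value is simple by Lemma 5(c,d). By Lemmas 4 and 3, there is a unique isomorphism
$$\Phi_{N,L}*Te_{L_0}\simeq T\Phi^0_{N,L}$$
over $\tilde X_V^2$ that is the identity of $Te_{L_0}$ on the diagonal.

For general $K=e_{L_0}*K$, convolve this isomorphism on the right with $\iota K$. This defines $\rho$. By construction it commutes with base change and right convolution, and it is the identity on the diagonal.

Each of (a) and (b) compares two isomorphisms that commute with base change and right convolution. So it suffices to compare them for $K=e_{L_0}$, over $\tilde X_V^3$ and $\tilde X_V^2$ respectively. Their common target $T\Phi^0$ is then simple by the formula above, and both are the identity on the diagonal. They agree by Lemma 3(c). ∎

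We have $(TK)(0)=K(0)\langle2v\rangle$, transitively in $V$. So restricting $\rho$ to $m=0$ and using (8) gives
$$(\mathcal F_{L^\circ}TK)|_{\tilde X_V}\simeq\pi^*(\mathcal F_{L_0^\circ}K)\langle n-n_0\rangle. \tag{10}$$
By Proposition 8, these isomorphisms are transitive in $V$ and compatible with $\mu$.

## 7. Proof of Theorem 2

We apply §6 to $V=R/R'\subset M_{R'}$, for lattices $R'\subset R$. We may restrict to lattices that meet the finitely many given discrete Lagrangians in zero, since such lattices are cofinal.

**The intertwining functors.** By Proposition 8, the functors $\mathcal F_{N_R^\circ,L_R^\circ}$ commute with the transition functors $T$, transitively in $R$. They therefore define $\mathcal F_{N^\circ,L^\circ}$ on the inductive limits.

**The functor $\mathcal F_{L^\circ}$.** An object $K\in D\mathcal H_L$ is represented by complexes $K_R\in D\mathcal H_{L_R}$ for all small $R$, with $K_{R'}=TK_R$. Take
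$$\mathcal F_{L_R^\circ}K_R\in D(\tilde X(R))=D(\tilde X(R,R))$$
as the $R$-component of $\mathcal F_{L^\circ}K$ in (2). For $R'\subset R$, formula (10) identifies the restriction of the $R'$-component with the $R$-component, and these identifications are transitive. So the components define an object of $D(\tilde{\mathscr L})$, functorially in $K$.

**Exactness and the isomorphisms (3).** Both functors are exact by Proposition 7. The isomorphisms (3) hold for each $M_R$. They commute with the transitions: the first because $\rho$ is the identity on the diagonal, and the other two by Proposition 8(a). Hence they hold in the limit.

In particular, $\mathcal F_{N^\circ,L^\circ}:\mathcal H_L\to\mathcal H_N$ is an equivalence with inverse $\mathcal F_{L^\circ,N^\circ}$. The last isomorphism in (3) then shows that $W$ is independent of $L^\circ$.

**The metaplectic action.** An element $\tilde g$ gives isomorphisms $M_R\simeq M_{gR}$ and $\tilde X(R)\simeq\tilde X(gR)$ that commute with $T$ and $\pi$. It leaves $\mathcal B_N\otimes\mathcal B_L^{-1}$ unchanged, so it carries $\Phi^S$ to $\Phi^{gS}$. By uniqueness, it carries the pair $(\Phi,u)$ for $M_R$ to the pair for $M_{gR}$. It also carries $\rho$ to $\rho$, since $\rho$ is determined by its restriction to the diagonal. Therefore
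$$\tilde g\,(\mathcal F_{L^\circ}K)\simeq\mathcal F_{\tilde gL^\circ}(gK).$$
The functor $g:\mathcal H_L\to\mathcal H_{gL}$ is an equivalence, and $W$ does not depend on the base point. Hence $\tilde gW=W$. ∎
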